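# Gauss Coordinates and Composed Currents in the Classical Yangian Doubles: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liashyk and Pakuliak expressed the Gauss coordinates of the $T$-operators of the Yangian doubles of types $A$, $B$, $C$ and $D$ as projections of composed currents. We give a simpler proof of their theorem. The matrix of composed currents and the product $\mathbf F^-(u)^{-1}\mathbf F^+(u)$ of Gauss factors obey the same recursion under the raising operator of the principal $\mathfrak{sl}_2$. This operator is injective in negative weights, so the two matrices coincide, and both projections can be read off.

## 1 Introduction

In the projection approach to the nested Bethe ansatz [5, 6, 11], Bethe vectors are built from currents, whereas the model is defined by a monodromy matrix. One therefore needs a dictionary between the two sets of generators. The Gauss decomposition $T^\pm=\mathbf F^\pm\mathbf K^\pm\mathbf E^\pm$ provides the part of it that concerns simple roots [1, 7, 8, 9]. Liashyk and Pakuliak [14, Proposition 5.1] completed the dictionary for the Yangian doubles of the classical series. They recovered the other Gauss coordinates from projections of *composed currents*, which are products of currents at coinciding points.

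Two methods have been used for this. In type $A$, one shows that Gauss coordinates and projections of composed currents are the same iterated commutators with zero modes, called screening operators [6, 11, 12]. This is the earlier work closest to ours.

For the other series, the proof in [14] substitutes the Gauss decomposition into the relation between $T^+$ and $T^-$. It reorders the result along a cyclic order of six subalgebras, keeps the component in one of them, and extracts a third-order pole. The negative projection needs a second calculation, with the inverse $T$-operators. The quantum loop analogue is treated in [15]. The recent paper [16] studies composed currents through the Serre relations, and [17] quotes the theorem from [14] in constructing Bethe vectors.

Our aim is to prove the whole theorem without computing any projection. We show directly that the matrix of composed currents equals
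$$\mathbf G(u)=\mathbf F^-(u)^{-1}\,\mathbf F^+(u),\tag{1.1}$$
which is already normally ordered. We use the zero modes opposite to the screening operators. Their sum acts by a derivation $\partial$ that replaces one factor of a composed current by Cartan currents, and only the two end factors contribute. The entries of $\mathbf G$ satisfy the same recursion. By induction, the difference is a highest weight vector of negative weight in a locally finite $\mathfrak{sl}_2$-module, so it is zero.

The contribution of this paper is the proof. The factorization (1.1) is to be expected from the ordering formula of [5] and from [4], and $L$-operators with composed currents as entries appear in [3]. Showing that an element vanishes by commuting it with raising generators is a classical device [10, §3.3].

Sections 2–4 fix the setting and state the standard facts we quote from [7, 8, 9, 18]. The theorem is formulated in Section 5 and proved in Appendix A. Appendix B derives the known formulas for the currents with negative labels, so that no result of [14] is used.

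## 2 Yangian double $\mathcal DY(\mathfrak g)$ in the $RTT$ formulation

### 2.1 The $R$-matrix

Let $\mathfrak g$ be $\mathfrak{gl}_N$, $\mathfrak o_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak o_{2n}$ (types $A$, $B$, $C$, $D$), with $N,n\ge2$. Matrix indices run over $1,\dots,N$ in type $A$, over $-n,\dots,n$ in type $B$, and over $-n+1,\dots,n$ in types $C$ and $D$. The matrix units are denoted by $\mathsf e_{i,j}$.

Put $i'=-i$ in type $B$ and $i'=1-i$ in types $C$ and $D$. Let $\epsilon_i=-1$ for $i>0$ in type $C$, and $\epsilon_i=1$ otherwise. In types $B$, $C$, $D$ we set $(M^{\rm t})_{i,j}=\epsilon_i\epsilon_jM_{j',i'}$, so that $\mathfrak g=\{x: x^{\rm t}=-x\}$. We also set $\kappa=n+\theta$, where $\theta=-\frac12,\,1,\,-1$ respectively. The $R$-matrix is
$$R(u,v)=\mathbf I\otimes\mathbf I+\frac{c}{u-v}\sum_{i,j}\mathsf e_{i,j}\otimes\mathsf e_{j,i}-\frac{c}{u-v+c\kappa}\sum_{i,j}\epsilon_i\epsilon_j\,\mathsf e_{i,j}\otimes\mathsf e_{i',j'},$$
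with the last term omitted in type $A$.

### 2.2 The Yangian double

As in [14], we use the Yangian double of [7, 9] with zero central charge. It is the $c$-adically complete $\mathbb C[[c]]$-algebra $\mathcal DY(\mathfrak g)$ with generators $t_{i,j}[r]$, $r\in\mathbb Z$, collected in the series
$$T^+_{i,j}(u)=\delta_{ij}+c\sum_{r\ge0}t_{i,j}[r]u^{-r-1},\qquad T^-_{i,j}(u)=\delta_{ij}-c\sum_{r<0}t_{i,j}[r]u^{-r-1}.$$
The relations are
$$R(u,v)\,T^\mu_1(u)\,T^\nu_2(v)=T^\nu_2(v)\,T^\mu_1(u)\,R(u,v)\tag{2.1}$$
for $(\mu,\nu)=(+,+),(-,-),(+,-)$, with $R$ expanded in $u^{-1}$. In types $B$, $C$, $D$ one also imposes
$$T^\pm(u-c\kappa)^{\rm t}\,T^\pm(u)=T^\pm(u)\,T^\pm(u-c\kappa)^{\rm t}=\mathbf I.\tag{2.2}$$

Let $\mathcal X^+$ and $\mathcal X^-$ be the closed subalgebras generated by the $t_{i,j}[r]$ with $r\ge0$ and $r<0$ respectively. By the Poincaré–Birkhoff–Witt theorem ([9, Section 3], [18]), these algebras are topologically free and multiplication gives
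$$\mathcal X^-\,\widehat\otimes\,\mathcal X^+\cong\mathcal DY(\mathfrak g).\tag{2.3}$$
We need this only to set up the projections. The counit is given by $\varepsilon(T^\pm(u))=\mathbf I$.

The map $\omega\colon T^\pm_{i,j}(u)\mapsto T^\pm_{j,i}(u)$ extends to an anti-automorphism. Indeed, $R$ is a symmetric matrix, and $\omega$ interchanges the two relations (2.2).

## 3 Gauss coordinates and the currents

### 3.1 Gauss decomposition

Write $T^\pm(u)=\mathbf F^\pm(u)\mathbf K^\pm(u)\mathbf E^\pm(u)$, where $\mathbf F^\pm$ is upper unitriangular, $\mathbf K^\pm=\operatorname{diag}(k^\pm_i)$, and $\mathbf E^\pm$ is lower unitriangular. We keep the indexing of [14]:
$$\mathrm F^\pm_{j,i}=(\mathbf F^\pm)_{i,j},\quad \tilde{\mathrm F}^\pm_{j,i}=\big((\mathbf F^\pm)^{-1}\big)_{i,j},\quad \mathrm E^\pm_{i,j}=(\mathbf E^\pm)_{j,i},\quad \tilde{\mathrm E}^\pm_{i,j}=\big((\mathbf E^\pm)^{-1}\big)_{j,i}.$$
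By uniqueness of the decomposition, $\omega$ sends $\mathrm F^\pm_{j,i}$ to $\mathrm E^\pm_{i,j}$ and $\tilde{\mathrm F}^\pm_{j,i}$ to $\tilde{\mathrm E}^\pm_{i,j}$.

These conventions become those of [9] on reversing the order of the indices and putting $\hbar=-c$. In type $D$ one has ([8, Proposition 5.11], [9, Proposition 5.18])
$$\mathrm F^\pm_{1,0}(u)=\mathrm E^\pm_{0,1}(u)=0.\tag{3.1}$$

### 3.2 Currents

Join the indices by arrows $i\to i+1$, and give this arrow the label $i$. In type $D$, replace the part of the chain between $-1$ and $2$ by the two routes
$$-1\xrightarrow{\ -1\ }0\xrightarrow{\ 0\ }2,\qquad\qquad -1\xrightarrow{\ \bar0\ }1\xrightarrow{\ 1\ }2 .$$
We call these four the *middle* arrows.

An arrow $i\to j$ is *simple* if $i\ge0$. Every other arrow is the *mirror* $a^*\colon j'\to i'$ of a simple arrow $a\colon i\to j$. The simple arrows correspond to the simple roots. In an orthonormal basis $\xi_i$ these are $\alpha_a=\xi_{a+1}-\xi_a$ for $a\ge1$, and $\alpha_0=\xi_1,\ 2\xi_1,\ \xi_1+\xi_2$ in types $B$, $C$, $D$ respectively.

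Let $e$ be the matrix with $e_{i,j}=1$ for simple arrows $i\to j$, with $e_{i,j}=-1$ for the other arrows, and with zeros elsewhere. It is a sum of simple root vectors of $\mathfrak g$, one for each simple root. Put
$$\mathbf H^\pm(u)=\mathbf K^\pm(u)\,e\,\mathbf K^\pm(u)^{-1}.$$
To an arrow $a\colon i\to j$ attach the currents
$$F_a=\mathrm F^+_{j,i}-\mathrm F^-_{j,i},\qquad E_a=\mathrm E^+_{i,j}-\mathrm E^-_{i,j},\qquad H^\pm_a=(\mathbf H^\pm)_{i,j}=e_{i,j}\,k^\pm_i\,(k^\pm_j)^{-1}.$$

In types $B$, $C$, $D$, if $a\colon i\to j$ is simple and $a^*\ne a$, then
$$X_{a^*}(u)=-X_a\big(u-c(j-1+\theta)\big),\qquad X=F,\ E,\ H^\pm.\tag{3.2}$$
These known relations [8, 14] are derived in Appendix B. They show that our currents with negative labels are those of [14, Section 5]. In type $D$ they include $X_{-1}=-X_1$ and $X_{\bar0}=-X_0$.

### 3.3 Exchange relations

Attach to each arrow a root $\beta_a$ and an integer $s_a$ by the following table, where $\bar0$ is treated as $0$ and $\operatorname{sgn}0=0$.

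| | $A$ | $B$, $a\ge0$ | $B$, $a<0$ | $C$ | $D$ |
|---|---|---|---|---|---|
| $\beta_a$ | $\alpha_a$ | $\alpha_a$ | $\alpha_{-a-1}$ | $\alpha_{\lvert a\rvert}$ | $\alpha_{\lvert a\rvert}$ |
| $s_a$ | $a$ | $a$ | $a+2$ | $a+\operatorname{sgn}a$ | $a-\operatorname{sgn}a$ |

Set $p_{a,b}=q_{a,b}=1$ if $(\beta_a,\beta_b)=0$. Otherwise set
$$p_{a,b}(z)=z+\tfrac c2\big(s_a-s_b+(\beta_a,\beta_b)\big),\qquad q_{a,b}(z)=z+\tfrac c2\big(s_a-s_b-(\beta_a,\beta_b)\big).$$
Then, for $(X,Z)=(F,F)$, $(H^\pm,F)$ and $(F,H^\pm)$,
$$p_{a,b}(u-v)\,X_a(u)Z_b(v)=q_{a,b}(u-v)\,Z_b(v)X_a(u).\tag{3.3}$$
For simple arrows these are relations of Drinfeld's realization ([7], [9, Main Theorem]), in which the argument of the $a$-th current is shifted by $cs_a/2$. The other cases follow from (3.2), whose shift equals $c(s_{a^*}-s_a)/2$.

Write $a\prec b$ if $a$ comes before $b$ on a directed path.

**Lemma 3.1.** *Let $a\prec b$.*

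1. *We have $p_{a,b}(0)\ne0$, except for $(a,b)=(-2,2)$ in type $D$.*
2. *If $a$ and $b$ are both middle arrows, then $p_{a,b}=q_{a,b}=1$. For all other consecutive arrows, $q_{a,b}(0)=0$. Moreover, $q_{-2,m}(0)=q_{m,2}(0)=0$ for every middle arrow $m$.*

*Proof.* Two middle arrows on a path carry the orthogonal roots $\alpha_0$ and $\alpha_1$. For the other pairs in part 2, the table gives $s_b-s_a=-(\beta_a,\beta_b)$. The common value is $-1$ for $(-1,0)$ in type $B$, is $2$ for $(-1,0)$ and $(0,1)$ in type $C$, and is $1$ otherwise.

If $p_{a,b}(0)=0$, then $s_b-s_a=(\beta_a,\beta_b)\neq0$. This fails for the pair $(-1,0)$ in type $B$, and all other pairs have $s_b\ge s_a$. Hence $(\beta_a,\beta_b)>0$, which forces $a=b^*$ with $b\ge1$. The equation now reads $2(b+\theta)=2$, so $\theta=-1$ and $b=2$. ∎

## 4 Projections and products of currents

### 4.1 Projections and completion

For $x_\pm\in\mathcal X^\pm$ put
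$$P^+_f(x_-x_+)=\varepsilon(x_-)\,x_+,\qquad P^-_f(x_-x_+)=x_-\,\varepsilon(x_+),\qquad P^\pm_e=\omega P^\pm_f\omega.\tag{4.1}$$
These maps are well defined by (2.3). Their restrictions to the current Borel subalgebras are the projections of [5, 14], which are given by the same formulas.

Composed currents are infinite ordered sums, and we make this precise as follows. The defining relations are homogeneous for $\deg t_{i,j}[r]=r$ and $\deg c=1$. In every series of Section 3, the coefficient of $u^{-d}$ has degree $d$. Let $J_d$ be the left ideal generated by the homogeneous elements of degree at least $d$, and put
$$\overline{\mathcal DY}=\varprojlim_d\,\mathcal DY(\mathfrak g)/J_d .$$
This is an algebra, because $c^d\in J_d$ and $J_d\,x\subset J_{d+\deg x}$ for homogeneous $x$.

By (2.3), $J_d$ is the closed span of the products $x_-x_+$ with $\deg x_+\ge d$. Thus $\overline{\mathcal DY}$ consists of the sums $\sum x_-x_+$ in which $\deg x_+\to\infty$. It contains $\mathcal DY(\mathfrak g)$, and $P^\pm_f$ extend to it termwise. It has no $c$-torsion, and we allow division by $c$.

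Call a formal series *regular* if, modulo each $J_d$, the exponents of all its variables are bounded below. In a regular series one may identify variables and take Taylor expansions. A regular series may be multiplied on the left by any of our series with superscript $-$, and on the right by any with superscript $+$, even in the same variable. The result is regular. All these operations are compatible, since modulo $J_d$ they involve only finite sums. In particular, (1.1) is well defined.

### 4.2 Products at coinciding points

A *word* is a subsequence $w=(a_1,\dots,a_r)$ of the arrows of a path. Give each arrow $a$ its own variable $u_a$. The series
$$\mathcal N_w=\prod_{a\prec b\ \text{in}\ w}p_{a,b}(u_a-u_b)\cdot F_{a_1}(u_{a_1})\cdots F_{a_r}(u_{a_r})$$
is regular, because (3.3) lets us move any chosen current to the right end.

Now substitute $u_a=u+\tau_a\eta$, where $\eta$ is a formal variable. The numbers $\tau_a\in\mathbb C$ are arbitrary, except that $\tau_{-2}\ne\tau_2$ in type $D$. We obtain a Laurent series in $\eta$,
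$$W_w=\mathcal N_w\Big/\prod_{a\prec b\ \text{in}\ w}p_{a,b}(u_a-u_b),\qquad W_\varnothing=1.\tag{4.2}$$
The product $F_{a_1}(u)\cdots F_{a_r}(u)$ means the value of $W_w$ at $\eta=0$. This is the usual definition by analytic continuation [2, 16], written algebraically.

In types $A$, $B$, $C$ no denominator vanishes at $\eta=0$, by Lemma 3.1, so one may put $\eta=0$ from the start. In type $D$ we shall prove that the value exists for every path.

The completion and the products for the currents $E_a$ are the images of these constructions under $\omega$.

## 5 Gauss coordinates and projections of composed currents

For $i<j$ choose a path $(a_1,\dots,a_r)$ from $i$ to $j$, and define the composed currents
$$\mathcal F_{j,i}(u)=F_{a_1}(u)\cdots F_{a_r}(u),\qquad \mathcal E_{i,j}(u)=E_{a_r}(u)\cdots E_{a_1}(u).$$
The only pair without a path is $(i,j)=(0,1)$ in type $D$, and there both currents are defined to be zero.

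These are the composed currents of [14]. In types $A$, $B$, $C$ we get $\mathcal F_{j,i}=F_iF_{i+1}\cdots F_{j-1}$. In type $D$ the same formula holds if $j\le0$ or $i\ge1$. For $i\le-1$ and $j\ge2$ the remaining cases are
$$\mathcal F_{1,i}=-F_i\cdots F_{-2}F_0,\qquad \mathcal F_{j,0}=F_0F_2\cdots F_{j-1},\qquad \mathcal F_{j,i}=-F_i\cdots F_{-2}F_0F_1F_2\cdots F_{j-1}.$$

**Theorem 5.1.** *Let $\mathfrak g$ be $\mathfrak{gl}_N$, $\mathfrak o_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak o_{2n}$, and let $i<j$. The composed currents exist and do not depend on the path or on the numbers $\tau_a$. We have*
$$\mathcal F_{j,i}(u)=\mathbf G_{i,j}(u)=\sum_{\ell=i}^{j}\tilde{\mathrm F}^-_{\ell,i}(u)\,\mathrm F^+_{j,\ell}(u).\tag{5.1}$$
*Consequently,*
$$P^+_f\big(\mathcal F_{j,i}(u)\big)=\mathrm F^+_{j,i}(u),\qquad P^-_f\big(\mathcal F_{j,i}(u)\big)=\tilde{\mathrm F}^-_{j,i}(u),\tag{5.2}$$
$$P^+_e\big(\mathcal E_{i,j}(u)\big)=\mathrm E^+_{i,j}(u),\qquad P^-_e\big(\mathcal E_{i,j}(u)\big)=\tilde{\mathrm E}^-_{i,j}(u).\tag{5.3}$$

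Equalities (5.2) and (5.3) are the full statement of [14, Proposition 5.1]. They follow at once from (5.1). The sum in (5.1) is ordered and $\varepsilon(\mathbf F^\pm)=\mathbf I$, so $P_f^+$ keeps only the term $\ell=i$, and $P_f^-$ keeps only the term $\ell=j$. This gives (5.2), and applying $\omega$ gives (5.3). The existence statement and (5.1) are proved in Appendix A.

## Conclusion

All four projection formulas, for all four series, come from the single identity (5.1). It extends the Ding–Frenkel formula $F_a=\mathrm F^+-\mathrm F^-$ to every entry of the triangular Gauss factors. Once the simple root currents and their quadratic relations are given, its proof uses the $RTT$ relations only through their $\mathfrak g$-invariance. It requires no reordering of Gauss coordinates, no coproduct, and no Serre relation of degree three or more. The same argument shows that the composed currents exist in type $D$.

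## A Proof of Theorem 5.1

### A.1 The principal $\mathfrak{sl}_2$

For $x\in\mathfrak g$, the formula
$$\partial_xT^\pm(u)=T^\pm(u)\,x-x\,T^\pm(u)$$
defines an action of $\mathfrak g$ on $\mathcal DY(\mathfrak g)$ by derivations. Indeed, the coefficient of $u^{-1}$ in (2.1) with $\mu=+$ shows that $\partial_x$ is the commutator with a linear combination of the $t_{i,j}[0]$. The action preserves degrees, so it preserves each $J_d$ and extends to $\overline{\mathcal DY}$.

The element $e$ belongs to a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak g$ [13]. Here $h$ is diagonal, with $h_i-h_j=2$ for every arrow $i\to j$. We write $\partial=\partial_e$, and by *weight* we mean an eigenvalue of $\partial_h$.

**Lemma A.1.** *If $y\in\overline{\mathcal DY}[c^{-1}]$ has negative weight and $\partial y=0$, then $y=0$.*

*Proof.* After multiplying by a power of $c$, we may assume $y\in\overline{\mathcal DY}$. The quotient $\mathcal DY(\mathfrak g)/J_d$ is spanned by monomials in $c$ and the generators. Monomials that differ only in their matrix indices span a finite-dimensional $\mathfrak g$-module. So the image of $y$ lies in a finite-dimensional $\mathfrak{sl}_2$-module, where no highest weight is negative. Hence this image is zero for every $d$. ∎

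We now apply $\partial$ to each side of (5.1).

**Lemma A.2.** *The $(i,j)$ entries of $\mathbf F^\pm$ and $\mathbf G$ have weight $h_j-h_i$, and*
$$\partial\mathbf F^\pm=\mathbf F^\pm\mathbf H^\pm-e\,\mathbf F^\pm.\tag{A.1}$$
*Consequently,*
$$\partial F_a=H^+_a-H^-_a,\qquad \partial\mathbf G=\mathbf G\,\mathbf H^+-\mathbf H^-\mathbf G.\tag{A.2}$$

*Proof.* Drop the signs and write $T=\mathbf F\mathbf B$ with $\mathbf B=\mathbf K\mathbf E$. Then
$$\mathbf F^{-1}\partial_x\mathbf F+(\partial_x\mathbf B)\mathbf B^{-1}=\mathbf Bx\mathbf B^{-1}-\mathbf F^{-1}x\mathbf F.\tag{A.3}$$
Give the matrix position $(i,j)$ the height $(h_i-h_j)/2$. The matrix $\mathbf F-\mathbf I$ is supported in positive heights and $\mathbf E-\mathbf I$ in negative heights; in type $D$ this uses (3.1). The matrix $e$ has height $1$. So for $x=e$, the part of (A.3) of positive height is
$$\mathbf F^{-1}\partial\mathbf F=\mathbf Ke\mathbf K^{-1}-\mathbf F^{-1}e\mathbf F,$$
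which is (A.1). For $x=h$ the same step gives $\partial_h\mathbf F=\mathbf Fh-h\mathbf F$, which proves the claim about weights.

At an arrow $a\colon i\to j$, formula (A.1) reads $\partial\mathrm F^\pm_{j,i}=H^\pm_a-e_{i,j}$. This gives the first formula in (A.2). The second follows from the Leibniz rule and $\partial\big((\mathbf F^-)^{-1}\big)=(\mathbf F^-)^{-1}e-\mathbf H^-(\mathbf F^-)^{-1}$. ∎

For a word $w$ and an arrow $a\in w$, put
$$\phi_{a,b}=\frac{q_{a,b}(u_a-u_b)}{p_{a,b}(u_a-u_b)},\qquad \Phi^+_a=\prod_{b\in w,\ b\succ a}\phi_{a,b},\qquad \Phi^-_a=\prod_{b\in w,\ b\prec a}\phi_{b,a}.$$

**Lemma A.3.** *For a word $w$ of length $r$, the coefficients of $W_w$ have weight $-2r$, and*
$$\partial W_w=\sum_{a\in w}\Big(\Phi^+_a\,W_{w\setminus a}\,H^+_a(u_a)-\Phi^-_a\,H^-_a(u_a)\,W_{w\setminus a}\Big).\tag{A.4}$$

*Proof.* Each $F_a$ has weight $-2$. Apply the Leibniz rule to $\mathcal N_w$, with the variables $u_a$ still independent, and use $\partial F_a=H^+_a-H^-_a$. By (3.3), move $H^+_a$ to the right end and $H^-_a$ to the left end. Each exchange replaces one factor $p$ by the corresponding $q$. Every resulting term is regular, so we may substitute $u_a=u+\tau_a\eta$ and divide by the denominator in (4.2). ∎

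### A.2 Proof of (5.1) in types $A$, $B$ and $C$

Put $\eta=0$, and let $w$ be the path from $i$ to $j$. By Lemma 3.1, no $\phi_{a,b}$ has a pole, and $\phi_{a,a+1}=0$. So $\Phi^+_a=0$ unless $a$ is the last arrow, and $\Phi^-_a=0$ unless $a$ is the first. With $\mathcal F_{i,i}=1=\mathbf G_{i,i}$, formulas (A.4) and (A.2) become
$$\partial\mathcal F_{j,i}=\mathcal F_{j-1,i}\,H^+_{j-1}-H^-_i\,\mathcal F_{j,i+1},\qquad \partial\mathbf G_{i,j}=\mathbf G_{i,j-1}\,H^+_{j-1}-H^-_i\,\mathbf G_{i+1,j}.$$
By induction on $j-i$, the right-hand sides agree. The coefficients of $\mathcal F_{j,i}-\mathbf G_{i,j}$ are therefore killed by $\partial$. They have weight $-2(j-i)<0$, so they vanish by Lemma A.1. ∎

### A.3 Proof of (5.1) in type $D$

We use the same argument, keeping track of powers of $\eta$. By Lemma 3.1, the only $\phi_{a,b}$ with a pole at $\eta=0$ is $\phi_{-2,2}$, and that pole is simple. Likewise $W_w=O(\eta^{-1})$ for every word, and $W_w=O(1)$ unless $w$ contains both arrows $-2$ and $2$.

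*Step 1: if a word $w$ contains a middle arrow $m$, then $W_w=O(1)$.*

Use induction on the length. We may assume that $w$ contains $-2$ and $2$. All $\Phi^\pm_a$ are $O(1)$, because $\phi_{-2,2}$ occurs only together with $\phi_{-2,m}$ or $\phi_{m,2}$, and these are $O(\eta)$.

If $a$ is not a middle arrow, then $W_{w\setminus a}=O(1)$ by induction. If $a$ is a middle arrow, then $\Phi^\pm_a=O(\eta)$ and $W_{w\setminus a}=O(\eta^{-1})$. Hence (A.4) has no pole. So $\partial$ kills the residue of $W_w$, and the residue vanishes by Lemma A.1.

*Step 2: for every path $w$ from $i$ to $j$ and every choice of the $\tau_a$, we have $W_w=\mathbf G_{i,j}(u)+O(\eta)$.*

Use induction on the length, starting from the empty path. A path containing $-2$ and $2$ contains two middle arrows. This has two consequences. First, every $W_{w\setminus a}$ is $O(1)$, by Step 1. Second, the pole of $\phi_{-2,2}$ meets two zeros in each of $\Phi^+_{-2}$ and $\Phi^-_2$.

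By Lemma 3.1, it follows that $\Phi^+_a=O(\eta)$ except in two cases, in both of which $\Phi^+_a=1$:

- The arrow $a$ is the last arrow of $w$.
- The path ends with two middle arrows $a,b$. Then $b^*,a^*$ is the other route from $-1$ to $2$, and $F_{b^*}=-F_b$, $H^+_{a^*}=-H^+_a$. The signs cancel, so $W_{w\setminus a}H^+_a$ is the last-arrow term of the other path from $i$ to $j$, with the numbers $\tau$ carried over.

Thus exactly one term survives for each arrow $\ell\to j$ such that there is a path from $i$ to $\ell$. By induction, this term is $\mathbf G_{i,\ell}\mathbf H^+_{\ell,j}+O(\eta)$. When there is no path from $i$ to $\ell$, we have $\mathbf G_{i,\ell}=0$, by triangularity and (3.1). So the terms of (A.4) containing $H^+$ add up to $(\mathbf G\mathbf H^+)_{i,j}+O(\eta)$.

In the same way, $\Phi^-_a=O(\eta)$ unless $a$ is the first arrow, or $w$ begins with two middle arrows $b,a$. The latter case gives the first-arrow term of the other path, which begins with $a^*,b^*$. So the terms containing $H^-$ add up to $-(\mathbf H^-\mathbf G)_{i,j}+O(\eta)$.

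By (A.2), we get $\partial(W_w-\mathbf G_{i,j})=O(\eta)$. Lemma A.1, applied to each coefficient, completes Step 2.

Step 2 proves the existence of the composed currents, their independence of all choices, and (5.1) whenever there is a path from $i$ to $j$. For $(i,j)=(0,1)$, both sides of (5.1) vanish by (3.1). ∎

## B Proof of the relations (3.2)

We use Lemma A.2 and (A.3), which do not depend on (3.2). Fix a sign and omit it. Let $a\colon i\to j$ be a simple arrow with $a^*\ne a$.

By [9, Section 5], the series $k_\ell(u)$ commute with one another, and
$$k_j(u)F_a(v)k_j(u)^{-1}=\frac{u-v+c}{u-v}\,F_a(v).$$
Keeping the negative powers of $v$ for the sign $+$, or the nonnegative powers for the sign $-$, we get
$$(u-v)\,k_j(u)\mathrm F_{j,i}(v)k_j(u)^{-1}=(u-v+c)\,\mathrm F_{j,i}(v)-c\,\mathrm F_{j,i}(u).$$
At $v=u+c$ this gives
$$k_j(u)^{-1}\mathrm F_{j,i}(u)\,k_j(u)=\mathrm F_{j,i}(u+c).\tag{B.1}$$

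Put $v_j=u-c(j+\theta)$. Together with (3.2), we prove by descending induction on $j\ge1$ that
$$k_{j'}(u)=k_j(v_j)^{-1}Z_j,\tag{B.2}$$
where $Z_j$ is a product of shifted series $k_\ell$ with $\ell>j$ and their inverses. For $j=n$, this is the $(n',n')$ entry of $T(u)^{-1}=T(u-c\kappa)^{\rm t}$.

Assume (B.2), and take $x=\mathsf e_{j,i}-\mathsf e_{i',j'}\in\mathfrak g$, which has height $-1$. The diagonal of (A.3) gives $\partial_xk_\ell=(\mathbf Fx-x\mathbf F)_{\ell,\ell}\,k_\ell$. In particular,
$$\partial_xk_j=-\mathrm F_{j,i}\,k_j,\qquad \partial_xk_{j'}=-\mathrm F_{i',j'}\,k_{j'},\qquad \partial_xk_\ell=0\quad(\ell>j).$$
Applying $\partial_x$ to (B.2) and using (B.1), we find
$$\mathrm F_{i',j'}(u)=-k_j(v_j)^{-1}\mathrm F_{j,i}(v_j)\,k_j(v_j)=-\mathrm F_{j,i}(v_{j-1}).$$
This proves (3.2) for $F$. Applying $\omega$ proves it for $E$. Applying $\partial$ proves it for $H^\pm$, since $e_{j',i'}=-e_{i,j}$.

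For $i=j-1$, the relation for $H^\pm$ reads
$$k_{j'}(u)\,k_{(j-1)'}(u)^{-1}=k_{j-1}(v_{j-1})\,k_j(v_{j-1})^{-1}.$$
This yields (B.2) for $j-1$ and completes the induction. ∎
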